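# Stable Cutsets: Tractability at Maximum Degree Four

Claude

*Autonomous unpublished manuscript*

## Abstract

A stable cutset of a connected graph $G$ is a set of pairwise nonadjacent vertices whose deletion disconnects $G$. Deciding whether one exists is easy at maximum degree three and NP-complete at maximum degree five. Maximum degree four has been open since the work of Le and Randerath in 2003. We settle this case. We also allow larger degrees, measured by the degree-four surplus $s_4(G)=\sum_v\max\{0,d_G(v)-4\}$.

Our results are the following.

- A connected graph with no stable cutset has treewidth $O((s+2)\log(s+2))$, where $s=s_4(G)$. At maximum degree four, the bound is an absolute constant. The dependence on $s$ is optimal up to the logarithmic factor.
- Stable Cutset is decidable in linear time at maximum degree four, and is fixed-parameter tractable in $s_4(G)$.
- The existence of a NAC-coloring, equivalently of a flexible realization in the plane, is also decidable in linear time at maximum degree four. This answers a question of Laštovička and Legerský.

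## 1 Introduction

This paper completes the classification of the following problem by maximum degree.

**Definition 1 (Stable Cutset).** Given a connected graph $G=(V,E)$, the *Stable Cutset* problem asks whether there is a stable set $S\subseteq V$ such that $G-S$ is disconnected.

The problem is also called *Independent Cutset*. We call $G$ *uncuttable* if it has no stable cutset. Throughout, $n=|V|$ and $m=|E|$.

Stable cutsets arose in graph coloring [19]. In line graphs they correspond to matching cuts, so the problem is NP-complete by a theorem of Chvátal [3]. Le and Randerath [13] showed that it is polynomial-time solvable at maximum degree three, but NP-complete on $5$-regular line graphs. Le, Mosca, and Müller [11] proved hardness for planar graphs of maximum degree five.

At maximum degree four, polynomial algorithms were known for line graphs [13] and, more generally, for claw-free graphs [11]. The unrestricted case is recorded as open by Rauch, Rautenbach, and Souza [16] and by Kratsch and Le [9].

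### 1.1 Our contributions and discussion

We prove that uncuttable graphs of maximum degree four have bounded treewidth (Theorem 5). A linear-time algorithm follows (Theorem 6). Both results extend to the *degree-four surplus*
$$s_4(G)=\sum_{v\in V}\max\{0,d_G(v)-4\}.$$
At maximum degree five, this parameter counts the vertices of degree five. The known hardness therefore requires an unbounded number of them.

The parameter and the plan of the proof come from work of Kalyanasundaram and Kumar [8] on conflict-free edge cuts. They encode an instance by a digraph of indegree two. Many disjoint directed cycles then give a cut, and otherwise the width is bounded. For majority constraints, they propagate several labels simultaneously and show that exceptional vertices spoil only a few labels.

We transfer these ideas to vertex cuts. In an orientation of indegree at most two, labels propagated from different sources remain disjoint, and each label has a stable neighborhood (Lemma 9). Cycles of triangles supply such sources at no cost (Lemma 10).

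A graph of large treewidth need not contain cycles of triangles, and this is the main difficulty. We show that it then contains many small *thin* sets (Lemma 12). Each thin set can be enlarged to a *gate*, which absorbs more incoming arcs than the indegree bound would normally permit (Lemma 14). Sufficiently many gates pay for two sources and for all vertices of large degree (Lemma 17).

The structural theorem also applies to flexible realizations. A *NAC-coloring* is a red/blue edge coloring that uses both colors and has no cycle with exactly one edge of some color. A connected graph has one precisely when it has a flexible realization in the plane with positive edge lengths [6]. Laštovička and Legerský [10] proved that deciding its existence is NP-complete at maximum degree five, and left degree four open. Corollary 7 answers their question.

**Table 1.** Complexity for connected graphs.

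| Restriction on $G$ | Stable Cutset | Existence of a NAC-coloring |
|---|---|---|
| Maximum degree four | Linear (Theorem 6) | Linear (Corollary 7) |
| Parameter $s_4(G)$ | FPT (Theorem 6) | Linear for each fixed value (Corollary 7) |
| Maximum degree five | NP-complete [13] | NP-complete [10] |

### 1.2 Related results

Chen and Yu [2] proved that $m\le 2n-4$ guarantees a stable cutset. Le and Pfender [12] characterized the uncuttable graphs with $m=2n-3$, and Rauch and Rautenbach [15] filled a gap in their proof. Clinch et al. [4] extended the Chen–Yu theorem to generically flexible graphs. These results do not decide $4$-regular instances, which have $2n$ edges. For other parameterizations, see [9, 14, 16].

Two of our steps have earlier counterparts. Growing one side of a cut by an endpoint of an edge in its neighborhood is the contraction step of [2, 4]. The links in Appendix A generalize the four-cycles through triangle edges used in [12, 15].

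The proof of the lemma marked $\star$ is given in full in Appendix A.

## 2 Preliminaries

Graphs are finite and simple. The graph $G=(V,E)$ is connected and has at least two vertices, and $s=s_4(G)$. We write $\operatorname{tw}(G)$ for its treewidth and $V_4$ for its set of vertices of degree four. A *source* of an orientation is a vertex of indegree zero.

**Neighborhoods and boundaries.** For $X\subseteq V$, let $N(X)$ consist of the vertices outside $X$ with a neighbor in $X$, and put $N[X]=X\cup N(X)$. We abbreviate $X\cup\{y\}$ and $X\setminus\{y\}$ to $X+y$ and $X-y$.

Let $e(X)$ count the edges inside $X$, and let $e(X,Y)$ count the edges between disjoint sets $X,Y$. The *boundary* of $X$ is $\partial X=e(X,V\setminus X)$. For all $A,B\subseteq V$,
$$\partial A+\partial B=\partial(A\cap B)+\partial(A\cup B)+2e(A\setminus B,B\setminus A).\tag{1}$$
If $X\subseteq V_4$, then $\partial X=4|X|-2e(X)$ is even. If $X$ is also connected, then $\partial X\le2|X|+2$.

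**Observation 2 (Neighborhood cuts).** If $G$ is uncuttable, $X\neq\emptyset$, and $N[X]\ne V$, then $N(X)$ contains both ends of an edge.

Indeed, $N(X)$ separates $X$ from $V\setminus N[X]$.

**External results.** A *bramble* is a family of connected vertex sets, any two of which intersect or are joined by an edge. Its *order* is the minimum size of a set meeting every member.

**Theorem 3.** The following statements hold.

1. (Chen–Yu [2].) An uncuttable graph has $m\ge2n-3$.
2. (Erdős–Pósa [5].) For $r\ge2$, every graph has $r$ vertex-disjoint cycles or a set of $O(r\log r)$ vertices meeting all cycles.
3. (Hakimi [7].) Given an integer function $g$ on its vertices, a graph has an orientation with indegree at most $g(v)$ at every $v$ if and only if $e(U)\le\sum_{v\in U}g(v)$ for every vertex set $U$.
4. (Seymour–Thomas [18].) Every graph $G$ has a bramble of order $\operatorname{tw}(G)+1$.

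We need a standard consequence of part 4; see Reed [17].

**Lemma 4.** There is a set $W\subseteq V$ of size $\operatorname{tw}(G)+1$ such that
$$\partial U\ge\min\{|W\cap U|,\ |W\setminus U|\}\qquad\text{for every }U\subseteq V.$$

*Proof.* Let $W$ be a minimum set meeting every member of a bramble of order $\operatorname{tw}(G)+1$. Form $T$ by choosing one end of each edge leaving $U$. The members avoiding $T$ all lie in $U$ or all lie in $V\setminus U$. By symmetry, assume the former. Then $T\cup(W\cap U)$ meets every member, so $\partial U\ge|T|\ge|W\setminus U|$. ∎

## 3 Degree four and the surplus algorithm

Our algorithms rest on the following structural result.

**Theorem 5.** There is an absolute constant $c$ such that every connected graph $G$ without a stable cutset satisfies
$$\operatorname{tw}(G)\le c\,(s+2)\log(s+2),\qquad s=s_4(G).$$

**Proof overview.** Section 4 obtains a stable cutset from many disjoint cycles of triangles. If there are few, a small set meets all of them and contains all vertices of degree different from four. When the treewidth is large, we find many gates outside this set. An uncrossing argument shows that they can be used simultaneously, and label propagation again gives a stable cutset. The proof is completed in Section 5.4.

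**Theorem 6.** Stable Cutset is decidable in $2^{O((s+2)\log(s+2))}\,n$ time. In particular, it is decidable in linear time on graphs of maximum degree four.

*Proof.* Let $t$ be the bound in Theorem 5, rounded up. In $2^{O(t)}n$ time, the algorithm of Bodlaender et al. [1] either reports that $\operatorname{tw}(G)>t$ or returns a tree decomposition of width at most $5t+4$. In the first case, answer yes.

In the second case, seek a coloring with colors $A,S,B$ that uses both $A$ and $B$ and has no $A$–$B$ edge and no $S$–$S$ edge. Such a coloring exists exactly when a stable cutset does. Standard dynamic programming records the coloring of the current bag and which of $A,B$ have appeared. It takes $2^{O(t)}n$ time. ∎

**Corollary 7.** For every fixed bound on $s_4(G)$, the existence of a NAC-coloring of a connected graph is decidable in linear time.

*Proof.* A connected graph with a stable cutset has a NAC-coloring [6, Theorem 4.4]. Hence the answer is yes when the treewidth exceeds the bound in Theorem 5. On graphs of bounded treewidth, NAC-colorings can be counted in linear time [10]. ∎

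**Remark 8.** Theorem 5 is optimal up to its logarithmic factor. Let $G$ be the square of a connected cubic expander $H$. Then $s_4(G)\le5n$ and $\operatorname{tw}(G)=\Omega(n)$. A stable set of $G$ contains no two consecutive vertices of a path in $H$. Every path of $H$ can therefore skip its deleted vertices in $G$, so $G$ is uncuttable.

## 4 Label propagation

### 4.1 Orientations of indegree two

The next lemma adapts the propagation of rigid-class labels in [8].

**Lemma 9.** Let $u_1,\dots,u_r$ be distinct sources of an orientation of a graph with maximum indegree at most two. There are pairwise disjoint sets $B_1,\dots,B_r$, with $u_i\in B_i$, such that each $N(B_i)$ is stable. Moreover, $N(B_i)$ contains no source and no vertex with two adjacent in-neighbors.

*Proof.* Start with $B_i=\{u_i\}$. While some vertex $v\notin B_i$ has one in-neighbor in $B_i$ and another in $N[B_i]$, add $v$ to $B_i$. We maintain two invariants:

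(a) every vertex of $N(B_i)$ has an in-neighbor in $B_i$;

(b) $B_j\cap N[B_i]=\emptyset$ whenever $i\ne j$.

Both hold initially. When $v$ joins $B_i$, its in-neighbors already belong to $N[B_i]$. The new vertices of $N(B_i)$ are therefore out-neighbors of $v$, which preserves (a). For $j\ne i$, invariant (b) shows that neither $v$ nor its in-neighbors belong to $B_j$. By (a), $v\notin N[B_j]$, which preserves (b).

At termination, every $v\in N(B_i)$ has an in-neighbor $p\in B_i$. Its other in-neighbor, if present, lies outside $N[B_i]$ and is thus not adjacent to $p$. In particular, no arc has both ends in $N(B_i)$. ∎

### 4.2 Rings of triangles

A triangle is *simple* if it shares no edge with another triangle. Let $P$ be the graph whose nodes are the simple triangles of $G$, with two nodes adjacent when they share a vertex of $V_4$. A vertex of $V_4$ lies in at most two simple triangles, so $P$ has maximum degree at most three. A *ring* is a cycle of $P$.

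**Lemma 10.** If $P$ has $5s+2$ node-disjoint rings, then $G$ has a stable cutset.

*Proof.* Let $X_i$ consist of the vertices shared by consecutive triangles of the $i$th ring. All four edges at a vertex of $X_i$ belong to triangles of this ring. Hence every vertex of $N(X_i)$ has at least two neighbors in $X_i$. Also, $X_j\cap N[X_i]=\emptyset$ for $j\ne i$, since a vertex of $X_j$ cannot lie in a third simple triangle.

Let $H=\{v:d_G(v)>4\}$. Then $|N(H)|\le s+4|H|\le5s$. Orient $G-H-\bigcup_iX_i$ so that a vertex of degree $d$ in this graph has indegree at most $\lceil d/2\rceil$. For each $i$, add a source $u_i$ with arcs to $N(X_i)\setminus H$. A vertex receiving $j$ new arcs has degree at most $4-2j$ in $G-H-\bigcup_iX_i$. Its total indegree is therefore at most two.

Apply Lemma 9, and replace $u_i$ by $X_i$ in each $B_i$. The resulting sets are disjoint, so one of them, say $B_1$, avoids $N(H)$. Its neighborhood in $G$ is the stable set supplied by the lemma. This set separates $X_1$ from $X_2$. ∎

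## 5 Thin sets and gates

We now construct sources when rings are scarce. Throughout this section, $G$ is assumed to be uncuttable.

### 5.1 Thin sets

**Definition 11.** For $X\subseteq Y\subseteq V_4$, put
$$h_X(Y)=2|N(X)\setminus Y|-\partial Y.$$
A nonempty set $X\subseteq K\subseteq V_4$ is *thin in $K$* if $h_X(Y)\le2$ whenever $X\subseteq Y\subseteq K$. It is *thin* if it is thin in $V_4$.

The values of $h_X$ are even. A single vertex $v$ has $h_{\{v\}}(\{v\})=4$, so it is not thin. In contrast, two adjacent vertices of $V_4$ with two common neighbors form a thin set, by Lemma 18 below.

**Lemma 12 ($\star$).** There is an absolute constant $c_0>0$ with the following property. Let $Z\subseteq V_4$ with $Z\ne V$, and suppose that no ring has all its triangles inside $Z$. If $|Z|>c_0\,\partial Z$, then $Z$ contains a connected thin set of at most eleven vertices.

**Proof overview.** In the absence of small thin sets, the edges in the neighborhood of a suitably grown set form a matching. This severely restricts the edges that lie in no triangle. We deduce that almost all triangles in $Z$ are isolated in $P$, and then exclude a large ball covered by isolated triangles. Appendix A gives the details.

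### 5.2 From thin sets to gates

**Definition 13.** A *gate* in $K\subseteq V_4$ consists of a set $X\subseteq K$ and an edge $yz$ such that:

- (G1) $X$ is thin in $K$;
- (G2) $\partial U\ge2|U\cap N(X)|$ for every $U\subseteq K\setminus X$;
- (G3) $y,z\in N(X)\setminus K$.

We will contract $X$ and give it the in-neighbors $y,z$. Lemma 9 then keeps the contracted vertex out of the cutset.

**Lemma 14.** If $K\subseteq V_4$ contains a thin set and $N[K]\ne V$, then $K$ has a gate.

*Proof.* Choose $X$ inclusionwise maximal among the sets that are thin in $K$. For $X\subseteq Y\subseteq K$ and $U\subseteq Y\setminus X$, we have
$$\begin{aligned}
\partial(Y\setminus U)&=\partial Y+\partial U-2e(U,V\setminus Y),\\
|N(X\cup U)\setminus Y|&\le|N(X)\setminus Y|+e(U,V\setminus Y)-e(U,N(X)\setminus Y).
\end{aligned}$$
Combining these gives
$$h_{X\cup U}(Y)\le h_X(Y\setminus U)+\partial U-2|U\cap N(X)|-2e(U,N(X)\setminus Y).\tag{2}$$
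For every nonempty $U\subseteq K\setminus X$, maximality gives a set $Y$ with $X\cup U\subseteq Y\subseteq K$ and $h_{X\cup U}(Y)\ge4$. Since $h_X(Y\setminus U)\le2$, inequality (2) proves (G2).

By Observation 2, $N(X)$ contains an edge $yz$. Suppose that $y\in K$, and take $U=\{y\}$ and $Y$ as above. Inequality (2) becomes
$$4\le h_X(Y-y)+2-2e(\{y\},N(X)\setminus Y).$$
Thus $A=Y-y$ satisfies $h_X(A)=2$ and contains $z$. In particular, $z\in K$. Exchanging $y$ and $z$ gives a set $A'$ with $X\subseteq A'\subseteq K$ and $h_X(A')=2$ that contains $y$ but not $z$.

The edge $yz$ joins $A'\setminus A$ to $A\setminus A'$. By (1),
$$4=h_X(A)+h_X(A')\le h_X(A\cap A')+h_X(A\cup A')-2\le2,$$
a contradiction. Hence $y\notin K$, and likewise $z\notin K$. ∎

### 5.3 Packing thin sets

Fix $W$ as in Lemma 4, and put $w=|W|$. Call $U\subseteq V$ *light* if $|U\cap W|\le w/2$. A light set satisfies $|U\cap W|\le\partial U$.

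A light set $K$ is *closed* if $\partial K\le w/4$ and every light proper superset has larger boundary. If $A$ is light and $\partial A\le w/4$, let $\operatorname{cl}(A)$ be a largest set among the light supersets of $A$ with minimum boundary. This set is closed, and $\partial\operatorname{cl}(A)\le\partial A$.

**Lemma 15.** Let $K$ be closed.

1. If $U$ is light and $\partial U\le w/4$, then $\partial(U\cap K)\le\partial U$, with strict inequality unless $U\subseteq K$.
2. For every $U\subseteq V$, at least one of $U\cup K$ and $(V\setminus U)\cup K$ has boundary at least $\partial K$.

*Proof.* In part 1, the set $U\cup K$ contains at most $\partial U+\partial K\le w/2$ vertices of $W$. Thus $\partial(U\cup K)\ge\partial K$, strictly unless $U\subseteq K$. Now apply (1).

For part 2, assume by symmetry that $U$ is light. If $U\cup K$ is light, use closedness. Otherwise, it contains more than $w/2$ vertices of $W$ and misses at least $w/2-\partial K\ge\partial K$ of them. Lemma 4 applies. ∎

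Put $c_1=3^{25}(2c_0+4)$.

**Lemma 16.** Let $K\neq\emptyset$ be a closed set that contains $V\setminus V_4$ and meets a triangle of every ring. If $w\ge c_1\,\partial K$, then there is a set $C\subseteq V\setminus N[K]$ such that $C$ contains a thin set, $\partial C\le24$, and $K\cup C$ is closed.

*Proof.* Define $A_0=K$ and $A_{j+1}=\operatorname{cl}(N[A_j])$ for $0\le j\le24$. Vertices outside $K$ have degree four, so $\partial N[A_j]\le3\,\partial A_j$. Also, $|N[A_j]\cap W|\le2\,\partial A_j$. By the choice of $c_1$, all these closures are defined, and $\partial A_j\le3^j\,\partial K$.

The set $Z=V\setminus A_{25}$ has at least $w/2>c_0\,\partial Z$ vertices. By Lemma 12, it contains a connected thin set $X$ with $|X|\le11$, and hence with $\partial X\le24$. Put $K'=\operatorname{cl}(K\cup X)$, so that $\partial K'\le\partial K+24$.

Suppose that $G[K']$ contains a path from $K$ to $X$. For each $j\le24$, this path meets $N(A_j)$, and therefore $K'\cap A_{j+1}\not\subseteq A_j$. Lemma 15(1) gives
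$$\partial K=\partial(K'\cap A_0)<\partial(K'\cap A_1)<\dots<\partial(K'\cap A_{25})\le\partial K'.$$
This contradicts $\partial K'\le\partial K+24$.

Thus the component $C$ of $G[K']$ containing $X$ avoids $N[K]$. We have $\partial K'=\partial(K'\setminus C)+\partial C$. If $K'\setminus C\ne K$, closedness of $K$ gives $\partial(K\cup C)<\partial K'$, contrary to the choice of $K'$. Hence $K'=K\cup C$ and $\partial C\le24$. ∎

### 5.4 Combining the gates

**Lemma 17.** There is no closed set $K$ with a partition into nonempty sets $Q,K_0,K_1,\dots,K_r$ such that:

1. no edge joins different parts, and $V\setminus Q\subseteq V_4$;
2. each of $K_1,\dots,K_r$ has a gate;
3. $2r\ge\partial Q+\partial K_0$.

*Proof.* Suppose that such a partition exists. Let $(X_i,y_iz_i)$ be a gate in $K_i$, and put $N_i=N(X_i)\setminus\{y_i,z_i\}$. Contract each of $Q,K_0,X_1,\dots,X_r$ to one vertex, merging parallel edges. Direct the edges from $y_i$ and $z_i$ into $X_i$. Direct every other edge at a contracted vertex away from it.

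Let $V'\subseteq V_4$ be the set of uncontracted vertices. For $U\subseteq V'$, the number of arcs already entering $U$ is
$$p(U)=|U\cap N(Q)|+|U\cap N(K_0)|+\sum_{i=1}^r|U\cap N_i|.$$
We wish to orient $G[V']$ so that every vertex has total indegree at most two. By Hakimi's theorem and the identity $\partial U=4|U|-2e(U)$, it suffices to prove
$$\partial U\ge2p(U)\qquad\text{for every }U\subseteq V',\tag{3}$$
where boundaries are taken in $G$. Lemma 15(2) leaves two cases.

**Case 1: $\partial(U\cup K)\ge\partial K$.** By (1),
$$\partial U\ge\sum_{i=1}^r\partial(U\cap K_i)+2e(U\setminus K,K\setminus U).$$
A vertex of $U\cap K_i$ is adjacent to no contracted set other than $X_i$. Thus (G2) gives $\partial(U\cap K_i)\ge2p(U\cap K_i)$. All contracted sets lie in $K\setminus U$, so $e(U\setminus K,K\setminus U)\ge p(U\setminus K)$. This proves (3).

**Case 2: $\partial((V\setminus U)\cup K)\ge\partial K$.** Put $Y_i=K_i\setminus U$, so $X_i\subseteq Y_i\subseteq K_i$. Applying (1) to $V\setminus U$ and $K$ gives
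$$\partial U\ge\partial Q+\partial K_0+\sum_{i=1}^r\partial Y_i.$$
By (G3), the set $N(X_i)\setminus Y_i$ contains $y_i$ and $z_i$ in addition to $U\cap N_i$. Hence (G1) gives $\partial Y_i\ge2|U\cap N_i|+2$. Using condition 3, we obtain
$$\partial U\ge2\,\partial Q+2\,\partial K_0+2\sum_{i=1}^r|U\cap N_i|\ge2p(U).$$

The required orientation therefore exists. Apply Lemma 9 to the sources $K_0$ and $Q$, and let $B$ be the set grown from $K_0$. Every contracted vertex is a source or has two adjacent in-neighbors. The stable set $N(B)$ thus contains no contracted vertex. It separates $K_0$ from $Q$ in $G$, contradicting uncuttability. ∎

*Proof of Theorem 5.* At most $s$ vertices have degree greater than four, and their degrees sum to at most $5s$. Theorem 3(1) gives $\sum_v(d_G(v)-4)\ge-6$, so at most $s+6$ vertices have degree less than four. By Lemma 10 and Theorem 3(2), some $O((s+2)\log(s+2))$ nodes of $P$ meet every ring.

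Form a nonempty set $Q_0$ from $V\setminus V_4$, one vertex of each of these triangles, and one arbitrary vertex. The sum $q$ of its degrees is $O((s+2)\log(s+2))$, and $|Q_0|,\partial Q_0\le q$.

Suppose that $w\ge c_1(25q+288)$. Put $Q=\operatorname{cl}(Q_0)$ and $r=q+12$. Starting from $Q$, apply Lemma 16 a total of $r+1$ times. Before each application, the current closed set has boundary at most $q+24r=25q+288$, as required.

We obtain sets $K_0,\dots,K_r$, each of which has a gate by Lemma 14. Since $2r\ge q+24\ge\partial Q+\partial K_0$, this contradicts Lemma 17. Therefore $\operatorname{tw}(G)<w<c_1(25q+288)$. ∎

## 6 Conclusions and open questions

Stable Cutset and the existence of a NAC-coloring both become NP-complete at maximum degree five, and are linear-time decidable below it. Our constants are very large. When the treewidth is large, Theorem 6 answers yes without outputting a cutset. The following questions remain.

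1. Is the treewidth of an uncuttable graph bounded by a function of $m-2n$? Our proof does not show this, because vertices of degree three can offset arbitrarily many vertices of large degree. A positive answer would also settle the case $m\le2n+O(1)$ left open in [10].
2. Can the logarithmic factor in Theorem 5 be removed? It enters only through the Erdős–Pósa theorem.
3. Do the uncuttable graphs of maximum degree four have an explicit description, as in the case $m=2n-3$?

## A The existence of thin sets

This appendix proves Lemma 12. Throughout, $G$ is uncuttable. We first give a test for thinness, then describe the structure forced by the absence of small thin sets, and finish with a counting argument.

### A.1 A test for thinness

A vertex of $N(X)$ is a *private neighbor* of $X$ if it has exactly one neighbor in $X$. Otherwise it is a *shared neighbor*.

**Lemma 18.** A nonempty set $X\subseteq V_4$ is thin in each of the following cases.

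1. It has at most three private neighbors.
2. It has exactly four private neighbors, its shared neighbors form a stable set, and some vertex $p\in N(X)$ has exactly three neighbors in $X$.

*Proof.* Otherwise, by parity, there is a set $Y$ with $X\subseteq Y\subseteq V_4$ and
$$4\le h_X(Y)=\sum_{v\in N(X)\setminus Y}\bigl(2-e(\{v\},X)\bigr)-e(Y\setminus X,V\setminus Y).$$
Only private neighbors contribute positively, which excludes case 1.

In case 2, all four private neighbors must lie outside $Y$, the vertex $p$ must lie in $Y$, and no edge joins $Y\setminus X$ to $V\setminus Y$. The fourth neighbor of $p$ lies in $Y\setminus X$ and is neither private nor shared. Hence $B=Y\setminus N[X]$ is nonempty. Its neighborhood consists of shared neighbors of $X$, and $N[B]$ avoids $X$. This contradicts Observation 2. ∎

### A.2 Clean sets

For the rest of the appendix, let $Z$ be as in Lemma 12, and assume that it contains no connected thin set of at most eleven vertices. We will show that $|Z|=O(\partial Z)$.

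A vertex is *inner* if its distance from $V\setminus Z$ is at least four, and *deep* if this distance is at least twenty. Every vertex inspected in Sections A.3 and A.4 is within distance fifteen of a deep vertex, and is therefore inner.

A connected set $X\subseteq Z$ is *clean* if:

- it has exactly four private neighbors;
- its shared neighbors form a stable set;
- each shared neighbor has exactly two neighbors in $X$.

**Lemma 19.** Let $X$ be a clean set of at most ten inner vertices.

1. The edges of $G[N(X)]$ form a nonempty matching.
2. If $yz$ is one of these edges and $z$ is private, then $X+y$ is clean. Its shared neighbors are $z$ and the shared neighbors of $X$ other than $y$.

*Proof.* There is an edge by Observation 2. Suppose that $y\in N(X)$ has $j\ge2$ neighbors in $N(X)$, of which $i$ are private.

If $y$ is shared, then $i=j=2$, and $X+y$ has only two private neighbors. If $y$ is private, then $X+y$ has
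$$4-1-i+(3-j)=6-i-j$$
private neighbors. This is at most three unless $i=0$ and $j=2$. In that last case, $X+y$ has the same shared neighbors as $X$, and two of them have three neighbors in $X+y$. In every case, Lemma 18 makes $X+y$ thin, a contradiction.

For part 2, the vertex $y$ has two neighbors outside $N[X]$ if it is private, and one if it is shared. These become private, while $z$ becomes shared, so four private neighbors remain. By part 1, $z$ is adjacent to no other shared neighbor. ∎

A single inner vertex is clean. Consequently, each of its edges lies in at most one triangle, and it lies in one or two triangles. Call it a *tip* in the first case and a *pin* in the second.

An edge in no triangle is a *bar*, and its ends are *bar-neighbors*. A tip is incident with two bars, and a pin with none. A *link* from a tip $u$ to a tip $v$ is a path $uabv$ in which $ua$ and $bv$ are bars.

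### A.3 Strands and links

Let $T_1,\dots,T_\ell$ be a path in $P$ with $1\le\ell\le7$, and let $u\in T_1$ and $v\in T_\ell$ be distinct tips. Put $v_0=u$ and $v_\ell=v$. For $0<i<\ell$, let $v_i$ be the common vertex of $T_i$ and $T_{i+1}$.

Write $X_i=\{v_0,\dots,v_i\}$. We call $X_\ell$ a *strand* from $u$ to $v$. The vertex of $T_i$ other than $v_{i-1},v_i$ is the *apex* of $T_i$.

Apply Lemma 19(2) successively, with $y=v_i$ and $z$ the apex of $T_i$. By induction, every $X_i$ is clean. For $i\ge1$, its shared neighbors are the first $i$ apexes. Its private neighbors are the two bar-neighbors of $u$ and the two neighbors of $v_i$ outside $T_i$.

**Lemma 20.** The ends of a strand are joined by a link.

*Proof.* By Lemma 19(1), $N(X_\ell)$ contains an edge. One end $a$ is private. By symmetry, assume that it is a bar-neighbor of $u$.

The other end is not the second bar-neighbor of $u$, because bars lie in no triangle. Nor is it the apex of some $T_i$, since that apex would have the two neighbors $a,v_i$ in $N(X_{i-1})$. It is therefore a bar-neighbor of $v$. ∎

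**Lemma 21.** Let a tip $v'$ be an apex of a strand $X$ from $u$ to $v$. A link from $u$ to $v$ and a link from $u$ to $v'$ start with different bars.

*Proof.* Suppose that $uabv$ and $uab'v'$ are links. The vertices $a,b$ are adjacent private neighbors of $X$. By Lemma 19(1), neither has another neighbor in $N(X)$. Since $b'$ is adjacent to the shared neighbor $v'$, we have $b'\ne b$. It follows that $b'\notin N[X]$.

The tip $a$ has only two bars, so at least one of $ab,ab'$ lies in a triangle. If $X=\{u,v\}$, the roles of $v$ and $v'$ are symmetric. In that case we may assume that $ab'$ lies in a triangle.

By Lemma 19(2), $X+a$ is clean. If $ab'$ lies in a triangle $ab't$, then $b'$ has the two neighbors $t,v'$ in $N(X+a)$. These are distinct because $b'v'$ is a bar, contradicting Lemma 19(1).

Hence $ab'$ is a bar and $X\ne\{u,v\}$. In particular, $u$ and $v$ are nonadjacent. The edge $ab$ lies in a triangle $abt$, and $t\notin N[X]$ is a private neighbor of $X+a$. Thus $X+a+b$ is clean and has at most ten vertices.

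Let $b''\ne v$ be the second bar-neighbor of $b$, so $b''\notin N[X]$. Lemma 20 gives a link from $a$ to $b$. Its middle edge joins $\{u,b'\}$ to $\{v,b''\}$, and the only possibility is $b'b''$. Now $b'$ has the two neighbors $b'',v'$ in $N(X+a+b)$, again contradicting Lemma 19(1). ∎

We record a consequence:

> $(\ast)$ No path of at most seven nodes in $P$, whose triangles consist of deep vertices, contains four tips.

Indeed, take a minimal such path. It gives a strand from a tip $u$ to a tip $v$ in which two further tips are apexes. Among these two tips and $v$, one of any two is an apex of the strand from $u$ to the other. Lemmas 20 and 21 then require three distinct bars at $u$, which is impossible.

### A.4 Isolated triangles

**Lemma 22.** Every deep vertex is within distance ten of a pin.

*Proof.* Suppose that all vertices within distance ten of a deep vertex $x$ are tips. Consider a triangle in this ball and one of its vertices. By Lemmas 20 and 21, the two bars at that vertex start links to the other two vertices of the triangle, one to each.

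**Middle edges are not bars.** Let $yy'z'z$ be a link between two vertices of a triangle within distance five of $x$, and suppose that $y'z'$ is a bar. The sets $X=\{y,z\}$ and $X+y'$ are clean.

Let $y'pp'$ be the triangle containing $y'$. Then $p,p'\notin N[X]$, because $y$ and $z'$ are the only neighbors of $y'$ in $N[X]$. The bar $y'y$ starts a link to one of $p,p'$, say $y'yqp$. Since $p\notin N[X]$, we have $q\in N(X)$. Thus $p$ has the two neighbors $q,p'$ in $N(X+y')$, contradicting Lemma 19(1).

**Two linked triangles.** Let $xyz$ be the triangle containing $x$, and let $yy'z'z$ be a link. We have just shown that $y'z'$ lies in a triangle $x'y'z'$. Adding first $y'$ and then $z'$ to $\{y,z\}$ shows that
$$X=\{y,z,y',z'\}$$
is clean. Its shared neighbors are $x,x'$. Its private neighbors are the remaining bar-neighbors of $y,z,y',z'$.

Some edge $ar$ of $G[N(X)]$ has a private end $a$. By symmetry, assume that $a$ is adjacent to $y$. We have $r\ne x$, since $ya$ is a bar. We also have $r\ne x'$, since otherwise $x'ayy'$ would be a link whose middle edge is a bar. Hence $r$ is private and $X+a$ is clean.

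The bar $yy'$ starts a link to $z$, so $ya$ starts a link $yabx$. Its middle edge lies in a triangle $abt$. Neither $b$ nor $t$ belongs to $X$, since $a$ is private and $ya$ is a bar. Moreover, $t\ne x$ because $a$ is not adjacent to $x$. Thus $b$ has the two neighbors $x,t$ in $N(X+a)$, a final contradiction to Lemma 19(1). ∎

### A.5 Proof of Lemma 12

Let $F$ be the subgraph of $P$ induced by the simple triangles contained in $Z$. By hypothesis, $F$ is a forest of maximum degree at most three.

*Mark* a node of $F$ if it contains a vertex that is not deep. At most $3^{20}\,\partial Z$ vertices of $Z$ are not deep, so the number $\mu$ of marked nodes is $O(\partial Z)$. An unmarked node of degree $d$ in $F$ contains exactly $3-d$ tips.

**Counting nonisolated nodes.** Let $n_i$ count the nodes of degree $i$ in $F$. Call a leaf *remote* if no marked node is within distance three of it in $F$. All but at most $22\mu$ leaves are remote.

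Every remote leaf starts a path of four nodes. Otherwise, a second leaf would lie within distance two, and the path between them would contradict $(\ast)$. Choose one such four-node path for each remote leaf.

The leaf already contains two tips. By $(\ast)$, at least two of the other three nodes of its path have degree three. Paths chosen for different leaves are disjoint, since an intersection would join the two leaves by at most seven unmarked nodes. Every forest satisfies $n_3\le n_1$, so
$$2(n_1-22\mu)\le n_3\le n_1.$$
Therefore $n_1,n_3\le44\mu$.

By $(\ast)$, the unmarked nodes of degree two induce paths of at most three nodes. Each of these paths is adjacent to a node that is marked or has degree one or three. Thus $F$ has $O(\mu)$ nonisolated nodes.

**Counting vertices.** Call a vertex of $Z$ *bad* if it is not deep or lies in a marked or nonisolated node of $F$. There are $O(\partial Z)$ bad vertices, and every pin is bad. By Lemma 22, every vertex of $Z$ is within distance ten in $G[Z]$ of a bad vertex. Since all vertices of $Z$ have degree four, we conclude that $|Z|\le c_0\,\partial Z$ for an absolute constant $c_0$. ∎
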